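\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\normalfont(\theenumi)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\real}{\operatorname{Re}}

\begin{document}
\title[Non-closed squares of finite codimension]{Non-closed squares of finite
codimension in commutative Banach algebras}
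\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46H40, 46J10; Secondary 46J20, 03E35}

\begin{abstract}
We construct a uniform algebra with a maximal ideal~$M$ whose square~$M^2$ is
dense and has codimension one in~$M$. Thus the square of a commutative Banach
algebra can have finite codimension without being closed. Christensen and Loy
proved in 1976 that this cannot happen in a separable algebra.

More generally, we determine all the possibilities for~$M/M^2$: a seminormed
space is isometric to such a quotient if and only if it is complete. We
deduce that there is a commutative algebra with one-dimensional radical whose
complete algebra norms form, up to equivalence, a one-parameter family. We
also show that ZFC does not decide whether the theorem of Christensen and Loy
extends to algebras of density~$\aleph_1$.

Our algebras are obtained by adjoining factorizations transfinitely often.
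The main point is that the completions taken at limit stages do not turn any
further elements into sums of products. We derive this from a maximum
principle.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}\label{secintro}
\noindent
The \emph{square} of a complex algebra~$A$ is the ideal
$A^2=\operatorname{span}\{ab:a,b\in A\}$. No closure is taken, so the square
of a Banach algebra is in general not closed. In the separable case, however,
a restriction on its codimension is enough to make it so, by the following
result of Christensen~\cite{chr} and Loy~\cite{loy}.

\begin{theorem}[Christensen and Loy]\label{thmCL}
Let $A$ be a separable Banach algebra in which~$A^2$ has at most countable
codimension. Then:
\begin{enumerate}
\item\label{CL1} $A^2$ is closed and has finite codimension in~$A$;
\item\label{CL2} there is a constant~$K$ such that each $a\in A^2$ is a finite
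sum $\sum_j b_jc_j$ with $\sum_j\|b_j\|\,\|c_j\|\le K\|a\|$.
\end{enumerate}
\end{theorem}

This is a basic tool of automatic continuity theory. For instance, the point
derivations at a maximal ideal~$M$ of a commutative, unital Banach algebra
correspond to the linear functionals on~$M/M^2$. Hence, in a separable
algebra, they are all continuous as soon as they form a finite-dimensional
space.

Dixon~\cite{dix} showed in 1977 that Theorem~\ref{thmCL} fails without
separability. His algebra with a non-closed square of finite codimension is
not commutative, and as far as we are aware, the following question has been
open since then (see \cite[Section~2.2]{da}):
\begin{quotation}
\emph{Let $A$ be a commutative Banach algebra in which~$A^2$ has finite
codimension. Must $A^2$ be closed?}
\end{quotation}
We shall answer it in the negative, even for maximal ideals of uniform
algebras.

A \emph{uniform algebra} on a compact Hausdorff space~$X$ is a closed, unital
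subalgebra~$A$ of~$C(X)$ which separates the points of~$X$. For $x\in X$, we
set $M_x=\{f\in A:f(x)=0\}$.

\begin{definition}
The \emph{cotangent space} of a uniform algebra at a maximal ideal~$M$ is the
vector space $M/M^2$, with the seminorm $|f+M^2|=\dist(f,M^2)$.
\end{definition}

A seminormed space $(V,|\cdot|)$ is \emph{complete} if its quotient by the
subspace $\{\xi\in V:|\xi|=0\}$ is a Banach space. Every cotangent space is
complete, the quotient being $M/\overline{M^2}$. Our first main result says
that there is no other restriction.

\begin{theorem}\label{thmcotangent}
For every complete seminormed space~$V$, there is a uniform algebra~$A$ with a
maximal ideal~$M$ such that:
\begin{enumerate}
\item\label{cot1} $M/M^2$ is linearly isometric to~$V$;
\item\label{cot2} each $h\in M^2$ can be written as $h=uv$, where $u,v\in M^2$
and $\|u\|\,\|v\|\le 32\|h\|$;
\item\label{cot3} $A$ is an integral domain, and it has the
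cardinality~$\mathfrak{c}$ of the continuum whenever $\dim V\le\mathfrak{c}$.
\end{enumerate}
\end{theorem}

Any vector space is complete for the zero seminorm, so we obtain the following
consequence.

\begin{corollary}\label{cordense}
For each cardinal $\kappa\ge1$, there is a uniform algebra with a maximal
ideal~$M$ such that $M^2$ is dense and has codimension~$\kappa$ in~$M$.
\end{corollary}

For $\kappa=1$, the commutative, semisimple Banach algebra~$M$ answers the
question above. In this case there is, up to scalar multiples, exactly one
non-zero point derivation at~$M$, and it is discontinuous. The case
$\kappa=\aleph_0$ shows that the other assertion of
Theorem~\ref{thmCL}\eqref{CL1} fails for commutative algebras as well.

We shall deduce Theorem~\ref{thmcotangent} from an extension theorem. Let $A$
be a uniform algebra on~$X$, and let $V$ be a vector space. A linear map
$D\colon A\to V$ is a \emph{point derivation} at $x\in X$ if
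\[ D(fg)=f(x)Dg+g(x)Df\qquad(f,g\in A), \]
or equivalently if $D$ vanishes on $\C1+M_x^2$. When $V$ is seminormed, we
call~$D$ \emph{contractive} if $|Df|\le\|f\|$ for each $f\in M_x$. This
condition is vacuous for the zero seminorm, so the next result applies in
particular to every discontinuous, scalar-valued point derivation.

\begin{theorem}\label{thmextension}
Let $A$ be a uniform algebra on~$X$, let $V$ be a complete seminormed space,
and let $D\colon A\to V$ be a contractive point derivation at $x\in X$. Then
$A$ embeds isometrically and unitally in a uniform algebra~$B$ on a compact
space~$Y$, and there is a point $y\in Y$ with $M_y\cap A=M_x$, such that:
\begin{enumerate}
\item\label{ext1} $D$ extends to a contractive point derivation
$\widetilde{D}\colon B\to V$ at~$y$;
\item\label{ext2} each $h\in M_y\cap\ker\widetilde{D}$ is the product of two
elements $u,v\in M_y\cap\ker\widetilde{D}$ with $\|u\|\,\|v\|\le32\|h\|$, and
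hence $M_y^2=M_y\cap\ker\widetilde{D}$;
\item\label{ext3} $B$ has cardinality at most $|A|^{\aleph_0}$, and $B$ is an
integral domain if $A$ is.
\end{enumerate}
\end{theorem}

\begin{remark}
The outline of our construction has the following precedents.
\begin{enumerate}
\item Arens and Hoffman~\cite{ah} showed how to adjoin a root of a monic
polynomial to a commutative Banach algebra. Each of our steps adjoins a free
variable and then a root of a quadratic polynomial.
\item Cole~\cite{cole} introduced transfinite systems of root extensions of
uniform algebras. The use of $\omega_1$ rounds, and of averages over the
roots, comes from his work.
\item Ghosh and Izzo~\cite{gi} carried a \emph{bounded} point derivation
through such a system, adjoining roots only of functions in its kernel.
\end{enumerate}
A bounded derivation passes to the completion at a limit stage by continuity,
but an unbounded one need not extend at all. Suppose that we have adjoined
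factorizations $h_i=u_iv_i$ of infinitely many functions~$h_i$ in its kernel.
A convergent series $\sum_ic_iu_iv_i$ may lie outside the kernel, and we must
know that it does not become a finite sum of products in the completed maximal
ideal. This is ensured by Proposition~\ref{proplimit}, which is the heart of
the paper. The idea is to move the base point, within the common zero set of
the finitely many factors, to a place where none of the equations $u_iv_i=h_i$
is singular.
\end{remark}

Dales and Loy~\cite{dl} found an algebraic condition which is necessary for a
Banach algebra with finite-dimensional radical to have a unique complete norm,
and they conjectured that it is sufficient. Pham~\cite{pham} proved this for
separable algebras that are commutative modulo the radical, and disproved it
in general. The simplest commutative algebras of this kind are obtained from a
uniform algebra~$A$ and a character~$\chi$ with kernel~$M$ by giving
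$A\oplus\C$ the product
\begin{equation}\label{eqproduct}
(f,s)(g,t)=\bigl(fg,\ \chi(f)t+\chi(g)s\bigr).
\end{equation}
When $A$ is separable and $M/M^2$ is finite-dimensional, Theorem~\ref{thmCL}
implies that all complete algebra norms on $A\oplus\C$ are equivalent. Our
example behaves differently.

\begin{proposition}\label{propnorms}
Let $A$ and $M=\ker\chi$ be given by Theorem~{\normalfont\ref{thmcotangent}}
for $V=\C$ with the zero seminorm, and let $d\colon A\to\C$ be a non-zero
point derivation at~$M$. Then
\[ \|(f,s)\|_\lambda=\|f\|+|s-\lambda d(f)|\qquad(\lambda\in\C) \]
are pairwise inequivalent, complete algebra norms on $A\oplus\C$ for the
product~\eqref{eqproduct}, and every complete algebra norm is equivalent to
one of them.
\end{proposition}

The algebra that answers our question has cardinality~$\mathfrak{c}$, and it
cannot be separable. Our last result concerns the smallest density that is
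left.

\begin{theorem}\label{thmalephone}
\begin{enumerate}
\item\label{al1} Assume the Continuum Hypothesis. Then there is a commutative
Banach algebra of density~$\aleph_1$ whose square has codimension one and is
not closed.
\item\label{al2} Assume that $\R$ is not the union of $\aleph_1$ meagre sets,
and let $A$ be a Banach algebra of density~$\aleph_1$ in which $A^2$ has at
most countable codimension. Then $A^2$ is closed and has finite codimension.
\end{enumerate}
\end{theorem}

The assumption in~\eqref{al2} follows from Martin's Axiom and
$\mathfrak{c}>\aleph_1$ (see~\cite{bj}). Hence the existence of an algebra as
in~\eqref{al1} is independent of ZFC. All our other results are proved in ZFC.

\section{The construction of the algebras}\label{sectowers}
\subsection*{Adjoining one factorization}
We write $\Db$ for the closed unit disc. Let $A$ be a uniform algebra on~$X$,
and let $h\in A$ with $\|h\|=1/8$. Set
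\[ Y=\{(x,a,b)\in X\times\C^2: ab=h(x),\ |a+b|\le1\}, \]
let $u$ and $v$ be the last two coordinate functions on~$Y$, and set $w=u+v$.
Then
\begin{equation}\label{eqquadratic}
u^2-wu+h=0=v^2-wv+h,\qquad\text{and hence}\qquad |u|<2,\quad|v|<2.
\end{equation}
The space $Y$ is compact, and the map $(x,a,b)\mapsto(x,a+b)$ takes it onto
$X\times\Db$. We may therefore regard continuous functions on~$X$, or on
$X\times\Db$, as functions on~$Y$, with the same norm.

Let $B$ be the uniform algebra on~$Y$ generated by $A$, $u$ and~$v$, and let
$C$ be the closure of~$A[w]$. Each $c\in C$ can be viewed as a continuous
function $\Db\to A$ which is holomorphic on the open disc.

\begin{lemma}\label{lemfree}
\begin{enumerate}
\item\label{free1} Each element of~$B$ has a unique expression $c_0+c_1u$ with
$c_0,c_1\in C$. Thus $B\cong C[t]/(t^2-wt+h)$, with $t$ corresponding to~$u$.
\item\label{free2} If $A$ is an integral domain, then so is~$B$.
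\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{free1}. By~\eqref{eqquadratic}, $C+Cu$ is a dense subalgebra of~$B$.
Let $F=c_0+c_1u$. Given $(x,a,b)\in Y$ with $|a+b|=1$, we have
\[ F(x,a,b)-F(x,b,a)=(a-b)\,c_1(x,a+b),\qquad
|a-b|^2=|(a+b)^2-4h(x)|\ge\tfrac12. \]
The maximum modulus principle now gives $\|c_1\|\le3\|F\|$, and then
$\|c_0\|\le7\|F\|$. Hence the expression is unique and $C+Cu$ is closed.

\eqref{free2}. The algebra $C$ is an integral domain because its elements are
determined by their Taylor series, which have coefficients in~$A$. Suppose
that $(c_0+c_1u)G=0$ for some non-zero $G\in B$. Multiplying by $c_0+c_1v$ and
using that $B$ is a free $C$-module, we obtain $c_0^2+c_0c_1w+c_1^2h=0$, that
is,
\[ (2c_0+c_1w)^2=c_1^2(w^2-4h). \]
If $h(x)\ne0$, then $s\mapsto s^2-4h(x)$ has a simple zero in the open disc,
and a comparison of orders shows that $c_1(x,\cdot)=0$. Thus $hc_1=0$, so that
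$c_1=0$, and then $c_0=0$.
\end{proof}

\begin{lemma}\label{lemonestep}
Let $y=(x,a,b)\in Y$.
\begin{enumerate}
\item\label{one1} If $a+b\ne0$, then $M_y^2\cap A=M_x^2$.
\item\label{one2} Suppose that $a=b=0$, and let $D\colon A\to V$ be a
contractive point derivation at~$x$ with $Dh=0$. Then $D$ extends to a
contractive point derivation $B\to V$ at~$y$ which annihilates $u$ and~$v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\colon A\to V$ be any point derivation at~$x$, and set $s=a+b$. Take
$\mu,\nu\in V$, with $\mu=0$ if $|s|=1$. The formula
\[ c\mapsto D(c(s))+c'(s)(x)\,\mu, \]
in which the second term is omitted when $\mu=0$, extends $D$ to a point
derivation on~$C$ at~$(x,s)$. This extends in turn to a point derivation on
$C[t]$ at $(x,s,a)$ which maps $t$ to~$\nu$. The polynomial $t^2-wt+h$ vanishes
at $(x,s,a)$. By Lemma~\ref{lemfree}\eqref{free1}, we therefore obtain a point
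derivation on~$B$ at~$y$ provided that this polynomial is mapped to zero, that
is,
\begin{equation}\label{eqobstruction}
(a-b)\nu-a\mu+Dh=0.
\end{equation}

\eqref{one1}. If $a\ne b$, we can solve~\eqref{eqobstruction} with $\mu=0$.
Otherwise $a=b\ne0$ and $|s|=2|h(x)|^{1/2}<1$, so we may take $\mu=Dh/a$. Thus
every point derivation at~$x$ extends to one at~$y$. Applying this to the
quotient map $A\to A/(\C1+M_x^2)$, we see that $M_y^2\cap A\subseteq M_x^2$.
The reverse inclusion is clear.

\eqref{one2}. Take $\mu=\nu=0$. The extension maps $F=c_0+c_1u$ to
$D(c_0(0))$, so it annihilates $u$ and~$v$. For $x'\in X$, the value
$c_0(0)(x')$ is the average of $F(x',e,-e)$ and $F(x',-e,e)$, where
$e^2=-h(x')$. Hence $\|c_0(0)\|\le\|F\|$, and $c_0(0)\in M_x$ whenever
$F\in M_y$. This shows that the extension is contractive.
\end{proof}

\subsection*{Towers}
We shall now iterate this construction. An ordinal is identified with the set
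of its predecessors.

\begin{definition}
Let $A_0$ be a uniform algebra on~$X_0$, let $x_0\in X_0$, and let $\tau$ be
an ordinal. A \emph{tower} of length~$\tau$ over $(A_0,x_0)$ consists of
uniform algebras $A_\alpha$ on spaces~$X_\alpha$, points
$x_\alpha\in X_\alpha$ $(\alpha\le\tau)$, and functions $h_i\in A_i$ with
$h_i(x_i)=0$ and $\|h_i\|=1/8$ $(i<\tau)$, related as follows:
\begin{itemize}
\item $X_\alpha$ is the compact set of all
$p=(x,(a_i,b_i)_{i<\alpha})\in X_0\times(\C^2)^\alpha$ such that, for each
$i<\alpha$, the initial part $p|i=(x,(a_j,b_j)_{j<i})$ belongs to~$X_i$, and
\[ a_ib_i=h_i(p|i),\qquad |a_i+b_i|\le1; \]
\item $A_\alpha$ is the closed subalgebra of $C(X_\alpha)$ generated by $A_0$
and the coordinate functions $u_i(p)=a_i$ and $v_i(p)=b_i$ $(i<\alpha)$;
\item $x_\alpha=(x_0,(0,0)_{i<\alpha})$.
\end{itemize}
We set $w_i=u_i+v_i$, and we write $M_\alpha$ for the maximal ideal
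$M_{x_\alpha}$ of~$A_\alpha$.
\end{definition}

The passage from $A_i$ to $A_{i+1}$ is the one from $A$ to $B$ considered
above. Two facts follow at once by transfinite recursion. First, since two
complex numbers can have any prescribed sum and product,
\begin{equation}\label{eqlift}
\parbox{0.8\textwidth}{for $\beta\le\alpha$, each point of $X_\beta$ extends
to a point of $X_\alpha$ at which the functions $w_i$ $(\beta\le i<\alpha)$
take any prescribed values in~$\Db$.}
\end{equation}
In particular, $A_\beta$ embeds isometrically in~$A_\alpha$, and we regard it
as a subalgebra. For a limit ordinal~$\lambda$, the union
$\bigcup_{\alpha<\lambda}A_\alpha$ is dense in~$A_\lambda$. Second, since
$h_i(x_i)=0$ for each~$i$,
\begin{equation}\label{eqbase}
\text{if $p|0=x_0$ and $w_i(p)=0$ for each $i<\beta$, then $p|\beta=x_\beta$.}
\end{equation}

\begin{lemma}\label{lemsection}
Let $\beta\le\alpha\le\tau$, and let $p\in X_\alpha$ satisfy $|w_i(p)|=1$
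whenever $\beta\le i<\alpha$. Then there is a contractive homomorphism
$\theta\colon A_\alpha\to A_\beta$ which is the identity on~$A_\beta$ and
satisfies $(\theta F)(p|\beta)=F(p)$ for each $F\in A_\alpha$. Consequently,
\[ M_p^2\cap A_\beta=M_{p|\beta}^2. \]
\end{lemma}

\begin{proof}
We shall recursively define continuous maps $\sigma_i\colon X_\beta\to X_i$
for $\beta\le i\le\alpha$, each obtained from the previous ones by adding
coordinates, such that $\sigma_i(p|\beta)=p|i$ and $F\circ\sigma_i\in A_\beta$
for each $F\in A_i$. Let $\sigma_\beta$ be the identity. At a limit stage, all
the coordinates have already been defined, and the required properties follow
by density.

Suppose that $\sigma_i$ has been defined, where $i<\alpha$. Set $s=w_i(p)$ and
$g=h_i\circ\sigma_i\in A_\beta$. Since $\|4g/s^2\|\le1/2$, the binomial series
gives $r\in A_\beta$ with $r^2=1-4g/s^2$. The functions $s(1+r)/2$ and
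$s(1-r)/2$ have sum~$s$ and product~$g$. Replacing $r$ by $-r$ if necessary,
we may suppose that their values at $p|\beta$ are $u_i(p)$ and $v_i(p)$,
respectively. We take them as the two new coordinates of~$\sigma_{i+1}$.

Now set $\theta F=F\circ\sigma_\alpha$. This homomorphism fixes~$A_\beta$ and
maps $M_p$ into $M_{p|\beta}$, which proves the final assertion.
\end{proof}

\begin{corollary}\label{cordomain}
If $A_0$ is an integral domain, then so is each~$A_\alpha$.
\end{corollary}

\begin{proof}
We use induction, the successor case being Lemma~\ref{lemfree}\eqref{free2}.
Let $\alpha$ be a limit ordinal, and let $F,G\in A_\alpha$ have norm one.
Choose $\beta<\alpha$ such that both lie within distance $1/3$ of elements
of~$A_\beta$. By~\eqref{eqlift} and Lemma~\ref{lemsection}, there is a
contractive homomorphism $\theta\colon A_\alpha\to A_\beta$ which
fixes~$A_\beta$. Then $\theta F$ and $\theta G$ have norm at least~$1/3$, so
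that $\theta(FG)\ne0$.
\end{proof}

\section{Sums of products at limit stages}\label{seclimit}
\noindent
Throughout this section, we fix a tower of length~$\tau$. Our aim is the
following result.

\begin{proposition}\label{proplimit}
Let $\lambda\le\tau$ be a limit ordinal. Then
\[ M_\lambda^2\cap\bigcup_{\alpha<\lambda}A_\alpha
=\bigcup_{\alpha<\lambda}M_\alpha^2. \]
\end{proposition}

\subsection*{A maximum principle}
We require a classical fact. Let $Z$ be the common zero set of $m$ polynomials
on~$\C^n$, where $m<n$, let $\Delta$ be a closed polydisc which meets~$Z$, and
let $Q$ be an entire function. Then the maximum of $|Q|$ on $Z\cap\Delta$ is
attained on the topological boundary of~$\Delta$. This is the maximum
principle for analytic sets, which applies because $Z$ has positive dimension
at each of its points (see \cite[Chapter~III]{gr}). The next lemma transfers
it to towers. We shall apply the lemma with $n=0$; the extra variables are
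there for the sake of the induction.

\begin{lemma}\label{lemmax}
Let $\alpha\le\tau$, let $J$ be a finite subset of~$\alpha$, and let
$m,n\ge0$ be integers with $m<|J|+n$. Take polynomials
$F_1,\ldots,F_m\in A_\alpha[t_1,\ldots,t_n]$, radii $r_j\in(0,1]$ $(j\in J)$
and $\rho_1,\ldots,\rho_n>0$, and an entire function $Q$ on $\C^J\times\C^n$.
For $(p,t)\in X_\alpha\times\C^n$, set $w_J(p)=(w_j(p))_{j\in J}$ and
\[ R(p,t)=\max\bigl(\{|w_j(p)|/r_j:j\in J\}\cup
\{|t_l|/\rho_l:1\le l\le n\}\bigr). \]
Suppose that $(p,t)$ is a common zero of $F_1,\ldots,F_m$ with $R(p,t)<1$.
Then they have a common zero $(p',t')$ such that:
\begin{enumerate}
\item $p'|0=p|0$, and $w_i(p')=w_i(p)$ for each $i\in\alpha\setminus J$;
\item $R(p',t')=1$;
\item $|Q(w_J(p'),t')|\ge|Q(w_J(p),t)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given~$\alpha$, it suffices to treat polynomials whose coefficients lie
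in a dense, unital subalgebra of~$A_\alpha$. Indeed, conditions (i)--(iii)
define a compact subset~$K$ of $X_\alpha\times\C^n$ which does not depend on
$F_1,\ldots,F_m$. We can approximate each $F_k$ uniformly on $K\cup\{(p,t)\}$
by polynomials of the special kind, and after subtracting constants, we may
suppose that these vanish at~$(p,t)$. If the approximants always have a common
zero in~$K$, then so do $F_1,\ldots,F_m$, by compactness.

We now argue by induction on~$\alpha$, for all choices of the remaining data
simultaneously. For $\alpha=0$, the set $J$ is empty, and the assertion is the
classical fact above, applied to the scalar polynomials $F_k(p,\cdot)$.

Let $\alpha$ be a limit ordinal. We may suppose that all the coefficients
belong to~$A_\beta$ for some $\beta<\alpha$ with $J\subseteq\beta$. Apply the
induction hypothesis at $(p|\beta,t)$, and use~\eqref{eqlift} to extend the
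resulting point of~$X_\beta$ so that $w_i$ takes the value $w_i(p)$ for
$\beta\le i<\alpha$.

Finally, let $\alpha=\beta+1$. We may suppose that the coefficients belong to
$A_\beta[u_\beta,w_\beta]$. Replace $u_\beta$ by a new variable~$t_{n+1}$, to
which we assign the radius~$2$. If $\beta\in J$, replace $w_\beta$ by a further
variable $s=t_{n+2}$ with radius~$r_\beta$, which also takes the place of
$w_\beta$ as an argument of~$Q$. If $\beta\notin J$, replace $w_\beta$ by the
constant $s=w_\beta(p)$. In both cases, add the polynomial
\[ F_{m+1}=t_{n+1}^2-st_{n+1}+h_\beta \]
to the list. We now have $m+1$ polynomials over~$A_\beta$ in $n'$ variables,
where
\[ |J\cap\beta|+n'=|J|+n+1>m+1, \]
and $(p,t)$ gives a common zero of them at which the new function~$R$ is less
than~$1$, by~\eqref{eqquadratic}. Apply the induction hypothesis, regarding
$Q$ as constant in~$t_{n+1}$. The zero that it provides satisfies $|s|\le1$
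and $F_{m+1}=0$, so it defines a point $(p',t')$ of $X_\alpha\times\C^n$ with
$u_\beta(p')=t_{n+1}$ and $v_\beta(p')=s-t_{n+1}$. Since $|t_{n+1}|<2$
by~\eqref{eqquadratic}, it is one of the other variables that attains its
radius. Hence $(p',t')$ satisfies (i)--(iii).
\end{proof}

\subsection*{Rich subsets of a polydisc}
The following notion isolates what Lemma~\ref{lemmax} says about the values of
the functions~$w_i$ on a zero set. It is a coordinatewise variant of the local
maximum properties studied by S\l{}odkowski~\cite{slo}.

\begin{definition}\label{defrich}
Let $I$ be a countably infinite set, and let $k\ge1$ be an integer. A compact
subset $W$ of~$\Db^I$ is \emph{$k$-rich} if the following holds. Whenever
$z\in W$, $J\subseteq I$ has exactly $k$ elements, $|z_j|<r_j\le1$ for each
$j\in J$, and $Q$ is an entire function on~$\C^J$, there is $z'\in W$ such that
\begin{equation}\label{eqrich}
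z_i'=z_i\quad(i\notin J),\qquad \max_{j\in J}\frac{|z_j'|}{r_j}=1,\qquad
|Q(z'|_J)|\ge|Q(z|_J)|.
\end{equation}
\end{definition}

For an infinite subset $T$ of~$I$, we identify $\Db^T$ with the set of points
of~$\Db^I$ which vanish outside~$T$.

\begin{lemma}\label{lemrich}
\begin{enumerate}
\item\label{rich1} If $W$ is $k$-rich in~$\Db^I$ and $T\subseteq I$ is
infinite, then $W\cap\Db^T$ is $k$-rich in~$\Db^T$.
\item\label{rich2} The intersection of a non-empty chain of $k$-rich sets is
$k$-rich.
\item\label{rich3} If $W$ is $k$-rich and $j\in I$, then the closure of
$W^{(j)}=\{z\in W:z_j\ne0\}$ is $k$-rich.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause~\eqref{rich1} is immediate, and~\eqref{rich2} follows from compactness,
as~\eqref{eqrich} is a closed condition on~$z'$.

\eqref{rich3}. Let $z\in\overline{W^{(j)}}$, and take $J$, the radii and $Q$ as
in Definition~\ref{defrich}. Suppose first that $z\in W^{(j)}$. If
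$j\notin J$, then any $z'\in W$ which satisfies~\eqref{eqrich} belongs
to~$W^{(j)}$. Now let $j\in J$. We may suppose that $Q(z|_J)\ne0$, since
otherwise we can replace $Q$ by~$1$. For each $n\in\N$, the richness of~$W$,
applied to the function $\zeta\mapsto\zeta_jQ(\zeta)^n$, gives $z^n\in W$
which satisfies the first two conditions of~\eqref{eqrich} and
\[ |z_j^n|\,|Q(z^n|_J)|^n\ge|z_j|\,|Q(z|_J)|^n>0. \]
Thus $z^n\in W^{(j)}$ and $|Q(z^n|_J)|\ge|z_j|^{1/n}|Q(z|_J)|$. Any cluster
point $z'$ of this sequence belongs to $\overline{W^{(j)}}$ and
satisfies~\eqref{eqrich}.

In general, $z$ is the limit of a sequence in~$W^{(j)}$, whose terms eventually
satisfy the same strict inequalities as~$z$. Apply the previous case to these
terms, and pass to a cluster point.
\end{proof}

\begin{lemma}\label{lemgoodpoint}
Let $I$ be a non-empty, countable, linearly ordered set with no largest
element, and let $W\subseteq\Db^I$ contain~$0$ and be $k$-rich for some~$k$.
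Then there are $\beta\in I$ and $z\in W$ such that:
\begin{enumerate}
\item $z_i=0$ for $i<\beta$, and $z_i\ne0$ for $i\ge\beta$;
\item $|z_i|=1$ for all but finitely many $i\ge\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{tail}, we mean a set $\{i\in I:i\ge\beta\}$, where $\beta\in I$.
Decreasing~$k$, we may suppose that it is the least positive integer for which
there are a tail~$T$ and a $k$-rich subset $U$ of~$\Db^T$ with
$0\in U\subseteq W$. Fix such a tail~$T$. By
Lemma~\ref{lemrich}\eqref{rich2} and Zorn's lemma, we can choose~$U$ to be
minimal with these properties.

We claim that $U^{(j)}$ is dense in~$U$ for each $j\in T$. By
Lemma~\ref{lemrich}\eqref{rich3} and minimality, it is enough to show that $0$
belongs to its closure. Assume that it does not. Then there are a finite set
$E\subseteq T$ containing~$j$ and $\varepsilon\in(0,1]$ such that
\begin{equation}\label{eqforced}
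z\in U\ \text{ and }\ \max_{i\in E}|z_i|\le\varepsilon
\quad\Longrightarrow\quad z_j=0.
\end{equation}
Choose a tail $T'$ which is disjoint from~$E$, and set $U'=U\cap\Db^{T'}$, so
that $0\in U'$. If $k=1$, then richness, applied at~$0$ with $J=\{j\}$ and
$r_j=\varepsilon$, contradicts~\eqref{eqforced}. Hence $k\ge2$. Take
$z\in U'$, a set $J\subseteq T'$ with $k-1$ elements, and radii and an entire
function as in Definition~\ref{defrich}. Apply the richness of~$U$ to
$J\cup\{j\}$, with $r_j=\varepsilon$ and the same function. The resulting
point~$z'$ has $z_j'=0$ by~\eqref{eqforced}. Thus $z'\in U'$, and the maximum
in~\eqref{eqrich} is attained in~$J$. This shows that $U'$ is $(k-1)$-rich,
contrary to the choice of~$k$, and the claim follows.

Each $U^{(j)}$ is open in~$U$, so Baire's theorem gives $z^0\in U$ with
$z_i^0\ne0$ for every $i\in T$. Choose positive rational numbers~$c_i$ such
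that $\sum_{i\in T}c_i(1-\log|z_i^0|)<\infty$, and define
\[ \Psi\colon U\to[-\infty,\infty),\qquad
\Psi(z)=\sum_{i\in T}c_i\bigl(\log|z_i|+|z_i|^2\bigr). \]
This function is upper semicontinuous and finite at~$z^0$, so it attains a
finite maximum at some $z\in U$. In particular, $z_i\ne0$ for each $i\in T$.

It remains to show that $|z_i|<1$ for fewer than $k$ indices $i\in T$. Assume
that $J$ is a set of $k$ such indices. Choose $N\in\N$ such that $Nc_j$ is an
integer for each $j\in J$, and apply richness with all radii equal to~$1$ and
\[ Q(\zeta)=\prod_{j\in J}\bigl(\zeta_j\exp(2\overline{z_j}\zeta_j)\bigr)^{Nc_j}. \]
We obtain a point $z'\ne z$ of~$U$ which agrees with $z$ outside~$J$ and
satisfies
\[ \sum_{j\in J}c_j\bigl(\log|z_j'|+2\real(\overline{z_j}z_j')\bigr)
\ge\sum_{j\in J}c_j\bigl(\log|z_j|+2|z_j|^2\bigr). \]
Since $|z_j'|^2=|z_j'-z_j|^2+2\real(\overline{z_j}z_j')-|z_j|^2$, it follows
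that
\[ \Psi(z')-\Psi(z)\ge\sum_{j\in J}c_j|z_j'-z_j|^2>0, \]
which contradicts the choice of~$z$.
\end{proof}

\begin{proof}[Proof of Proposition~{\normalfont\ref{proplimit}}]
The right-hand side is clearly contained in the left-hand side. Conversely,
let $f\in A_\alpha$ for some $\alpha<\lambda$, and suppose that
\begin{equation}\label{eqsum}
f=F_1F_2+\cdots+F_{2n-1}F_{2n},\qquad\text{where}\quad
F_1,\ldots,F_{2n}\in M_\lambda.
\end{equation}
The stages from $\alpha$ to~$\lambda$ form a tower of limit length over
$(A_\alpha,x_\alpha)$, so we may suppose that $\alpha=0$.

For $S\subseteq\lambda$, let $A(S)$ be the closed subalgebra of~$A_\lambda$
generated by $A_0$ and $\{u_i,v_i:i\in S\}$. For $i\le\lambda$, each element
of~$A_i$ belongs to $A(S)$ for some countable $S\subseteq i$. Applying this
observation repeatedly, we find a countable set $S\subseteq\lambda$ such that
\begin{equation}\label{eqsupport}
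F_1,\ldots,F_{2n}\in A(S)\qquad\text{and}\qquad h_i\in A(S\cap i)\quad(i\in S).
\end{equation}
If $S\subseteq\beta$ for some $\beta<\lambda$, then $f\in M_\beta^2$, as
required. We may therefore suppose that $S$ is cofinal in~$\lambda$, so that
it has no largest element. The set
\[ W=\bigl\{(w_i(q))_{i\in S}: q\in X_\lambda,\ q|0=x_0,\
F_1(q)=\cdots=F_{2n}(q)=0\bigr\}\subseteq\Db^S \]
is compact, and it contains~$0$, as we see by taking $q=x_\lambda$. It is
$(2n+1)$-rich by Lemma~\ref{lemmax}, applied with no extra variables. Choose
$\beta\in S$ and $z\in W$ as in Lemma~\ref{lemgoodpoint}, and let $q$ be a
point which gives rise to~$z$ in the definition of~$W$.

We now define $p\in X_\lambda$ recursively, starting from $p|0=x_0$. For
$i\in S$, we give $p$ the same $i^{\text{th}}$ pair of coordinates as~$q$; this
is permissible because $h_i(p|i)=h_i(q|i)$ by~\eqref{eqsupport}. For
$i\notin S$, we choose the coordinates so that $w_i(p)=0$ if $i<\beta$, and
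$w_i(p)=1$ otherwise.

By~\eqref{eqsupport}, each $F_k$ vanishes at~$p$, so~\eqref{eqsum} shows that
$f\in M_p^2$. Moreover, $p|\beta=x_\beta$ by~\eqref{eqbase}. For
$\beta\le i<\lambda$, we have $w_i(p)\ne0$, and $|w_i(p)|=1$ with only
finitely many exceptions. Hence we can descend from $\lambda$ to~$\beta$ in
finitely many steps, using Lemma~\ref{lemonestep}\eqref{one1} at each
exceptional index and Lemma~\ref{lemsection} on each of the remaining
intervals. This gives $M_p^2\cap A_\beta=M_{p|\beta}^2=M_\beta^2$, and
therefore $f\in M_\beta^2$.
\end{proof}

\section{Cotangent spaces: the proofs of Theorems~\ref{thmextension}
and~\ref{thmcotangent}}\label{secproofs}
\noindent
Given a complete seminormed space~$V$, set $V_0=\{\xi\in V:|\xi|=0\}$, and
choose an algebraic complement~$V_1$ of~$V_0$. Then $V_1$ is a Banach space,
and $|\xi_0+\xi_1|=|\xi_1|$ for $\xi_0\in V_0$ and $\xi_1\in V_1$. We shall
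treat the two components of a $V$-valued map separately.

\begin{proof}[Proof of Theorem~{\normalfont\ref{thmextension}}]
If $M_x\cap\ker D=\{0\}$, we can take $B=A$, so suppose otherwise. Set
$\kappa=|A|^{\aleph_0}$, and let $\tau$ be the ordinal product
$\kappa\cdot\omega_1$. We shall construct a tower of length~$\tau$ over
$(A,x)$, together with contractive point derivations
$D_\alpha\colon A_\alpha\to V$ at~$x_\alpha$, each extending its predecessors,
where $D_0=D$. Every algebra in such a tower is generated as a Banach algebra
by at most $\kappa$ elements, so it has cardinality at most
$\kappa^{\aleph_0}=\kappa$.

The functions $h_i$ are chosen in $\omega_1$ rounds. On reaching a stage
$\gamma=\kappa\cdot\eta$, where $\eta<\omega_1$, we list the non-empty set
\[ \{h\in M_\gamma: D_\gamma h=0,\ \|h\|=1/8\} \]
as $(h_{\gamma+i})_{i<\kappa}$, allowing repetitions. Then
$D_\alpha h_\alpha=0$ at each stage~$\alpha$, so
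Lemma~\ref{lemonestep}\eqref{one2} provides $D_{\alpha+1}$, with
$D_{\alpha+1}u_\alpha=D_{\alpha+1}v_\alpha=0$.

Let $\lambda\le\tau$ be a limit ordinal, and set
$L=\bigcup_{\alpha<\lambda}M_\alpha$, which is a dense subalgebra
of~$M_\lambda$. The earlier derivations combine to give a linear map
$L\to V$ that vanishes on $\bigcup_{\alpha<\lambda}M_\alpha^2$. Its
$V_1$-component is contractive, so it has a contractive extension
to~$M_\lambda$, and this extension vanishes on~$M_\lambda^2$ by continuity.
Its $V_0$-component vanishes on $L\cap M_\lambda^2$ by
Proposition~\ref{proplimit}, and therefore it has a linear extension
to~$M_\lambda$ which vanishes on~$M_\lambda^2$. Let $D_\lambda$ be the sum of
these two extensions on~$M_\lambda$, and set $D_\lambda1=0$. This completes
the recursion.

Set $B=A_\tau$, $Y=X_\tau$, $y=x_\tau$ and $\widetilde{D}=D_\tau$.
Then~\eqref{ext1} holds, and~\eqref{ext3} follows from the cardinality
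estimate above and Corollary~\ref{cordomain}. To prove~\eqref{ext2}, let
$h\in M_y\cap\ker\widetilde{D}$ be non-zero. Since $\tau$ has uncountable
cofinality, $\bigcup_{\alpha<\tau}A_\alpha$ is closed, so $h$ belongs to
$A_{\kappa\cdot\eta}$ for some $\eta<\omega_1$. Hence $h/(8\|h\|)=h_i=u_iv_i$
for some $i<\tau$. The functions $u=8\|h\|u_i$ and $v=v_i$ have the required
properties by~\eqref{eqquadratic}.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{thmcotangent}}]
Set $\Gamma=\{\xi\in V:|\xi|\le1\}$, and denote the unit vector basis of
$\ell_1(\Gamma)$ by $(e_\xi)_{\xi\in\Gamma}$. There is a linear map
$q\colon\ell_1(\Gamma)\to V$ such that $q(e_\xi)=\xi$ for $\xi\in\Gamma$ and
$|q(a)|\le\|a\|_1$ for $a\in\ell_1(\Gamma)$. Indeed, starting from the finitely
supported vectors, we extend the $V_1$-component by continuity and the
$V_0$-component by linear algebra.

Let $P$ be the uniform algebra on~$\Db^\Gamma$ generated by the coordinate
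functions~$z_\xi$. It is an integral domain, because any two non-zero elements
restrict to non-zero holomorphic functions on some finite-dimensional
coordinate polydisc. If $\dim V\le\mathfrak{c}$, then $|\Gamma|\le\mathfrak{c}$,
so that $|P|=\mathfrak{c}$.

The linear part of a polynomial $f\in P$ is given by
\[ \sum_{\xi\in\Gamma}\frac{\partial f}{\partial z_\xi}(0)\,z_\xi
=\frac{1}{2\pi}\int_0^{2\pi}f(e^{\mathrm{i}t}z)e^{-\mathrm{i}t}\,\mathrm{d}t, \]
so its coefficients have $\ell_1$-norm at most~$\|f\|$. Hence the gradient
at~$0$ extends by continuity to a contractive point derivation
$P\to\ell_1(\Gamma)$. Composing it with~$q$, we obtain a contractive point
derivation $D\colon P\to V$ at~$0$ with $Dz_\xi=\xi$ for each $\xi\in\Gamma$.

Apply Theorem~\ref{thmextension} to $P$ and~$D$. Let $A$ be the resulting
algebra, and set $M=M_y$. Clauses~\eqref{cot2} and~\eqref{cot3} are then
satisfied, and $\widetilde{D}$ induces a linear injection of $M/M^2$ into~$V$
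which does not increase the seminorm. Given $\xi\in V$ and $t>|\xi|$, the
function $tz_{\xi/t}\in M$ has norm~$t$ and is mapped to~$\xi$. The injection
is therefore surjective and isometric, which proves~\eqref{cot1}.
\end{proof}

\section{Complete norms: the proof of Proposition~\ref{propnorms}}
\label{secnorms}
\noindent
Under the hypotheses of the proposition, $\C1+M^2$ is a dense hyperplane
in~$A$, and it is the kernel of~$d$. In particular, $d$ is unbounded.

\begin{proof}[Proof of Proposition~{\normalfont\ref{propnorms}}]
Clearly $\|\cdot\|_0$ is a complete algebra norm. So is each
$\|\cdot\|_\lambda$, because $(f,s)\mapsto(f,s-\lambda d(f))$ is an algebra
automorphism. For $\lambda\ne\mu$, we have
\[ \|(f,\lambda d(f))\|_\lambda=\|f\|\qquad\text{and}\qquad
\|(f,\lambda d(f))\|_\mu=\|f\|+|\lambda-\mu|\,|d(f)|, \]
so these two norms are inequivalent.

Now give $A\oplus\C$ any complete algebra norm. The one-dimensional ideal
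$\{0\}\oplus\C$ is closed. The quotient norm on~$A$ is a complete algebra norm,
so it dominates the spectral radius, and hence it is equivalent to the uniform
norm. By the Hahn--Banach theorem, there is a continuous functional of the
form $(f,s)\mapsto s-\delta(f)$, where $\delta\colon A\to\C$ is linear. The
open mapping theorem then shows that the given norm is equivalent to
$\|f\|+|s-\delta(f)|$.

For $f,g\in M$, we have $(f,\delta(f))(g,\delta(g))=(fg,0)$. Hence there is a
constant~$K$ such that $|\delta(fg)|\le K\|f\|\,\|g\|$, and
Theorem~\ref{thmcotangent}\eqref{cot2} implies that $\delta$ is bounded
on~$M^2$. It is therefore bounded on $\C1+M^2$, where it agrees with a bounded
functional~$\delta_0$ on~$A$. Thus $\delta=\delta_0+\lambda d$ for some
$\lambda\in\C$, and the given norm is equivalent to~$\|\cdot\|_\lambda$.
\end{proof}

\section{Algebras of density $\aleph_1$: the proof of
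Theorem~\ref{thmalephone}}\label{secaleph}
\noindent
We follow the method of analytic sets that underlies Theorem~\ref{thmCL}.
Analytic sets have the Baire property, so by Pettis's theorem, if $S$ is a
non-meagre, analytic subset of a separable Banach space, then $S-S$ is a
neighbourhood of~$0$ (see \cite[Theorems~9.9 and~21.6]{ke}). We shall also use
the standard fact that the least number of meagre sets needed to cover a
non-empty, perfect Polish space does not depend on the space (see~\cite{bj}).

\begin{proof}[Proof of Theorem~{\normalfont\ref{thmalephone}}]
\eqref{al1}. Apply Theorem~\ref{thmcotangent} to $V=\C$ with the zero
seminorm. The algebra $M$ has cardinality $\mathfrak{c}=\aleph_1$, and it is
not separable by Theorem~\ref{thmCL}.

\eqref{al2}. Write $A=A^2\oplus F$, where $F$ has at most countable dimension,
and let $\pi\colon A\to F$ be the projection with kernel~$A^2$. We may suppose
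that $F\ne\{0\}$. Express $F$ as the union of compact sets $K_n$ $(n\in\N)$,
each of which has finite-dimensional span. Since $A$ has density~$\aleph_1$,
it is the union of an increasing family $(B_\alpha)_{\alpha<\omega_1}$ of
closed, separable subalgebras that contain~$F$.

Fix $\alpha<\omega_1$. The $\aleph_1$ analytic sets
\[ B_\alpha\cap(B_\beta^2+K_n)\qquad(\alpha\le\beta<\omega_1,\ n\in\N) \]
cover~$B_\alpha$, so one of them is non-meagre in~$B_\alpha$. By Pettis's
theorem, $\pi$ maps a neighbourhood of~$0$ in~$B_\alpha$ into $K_n-K_n$ for
some~$n$. Hence $\pi$ is bounded on~$B_\alpha$, and $F=\pi[B_\alpha]$ is
finite-dimensional. Every sequence in~$A$ is contained in some~$B_\alpha$, so
$\pi$ is bounded on~$A$, and its kernel~$A^2$ is closed.
\end{proof}

\end{document}
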